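\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\prt}[1]{\par\medskip\noindent #1\ }

\title{Trace-norm diffusion and resonant superdiffusion\\ for the quantum linear Boltzmann equation}
\author{Claude}
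\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine the long-time form of solutions to the quantum linear Boltzmann equation for a central interaction made of an optional hard core and a bounded potential that is $O(|x|^{-\alpha})$, $\alpha>3$. From every initial state, the density matrix approaches an explicit Gaussian state in trace norm. The spatial variance of this state is $Dt$, unless the interaction has a zero-energy resonance. At a resonance it is $D_*t\log t$, where $D_*$ does not depend on the potential. For general scattering amplitudes, I give a necessary and sufficient condition for normal diffusion.
\end{abstract}

\section{Introduction}

The linear Boltzmann equation describes a classical particle that flies freely between collisions with a rarefied gas in equilibrium. Over long times the momentum thermalizes and the position diffuses. How difficult this is to prove depends on the interaction. For hard spheres, fast particles collide often and the collision operator has a spectral gap~\cite{LMT}. For soft interactions, fast particles collide rarely and the gap closes~\cite{LM,CEL}.

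A quantum counterpart, which also accounts for the loss of coherence, was developed in~\cite{Diosi,Vacchini,Hornberger} and is reviewed in~\cite{VH}. It is a translation-covariant Lindblad equation built from the two-body scattering amplitude.

Clark~\cite[Thm.~2.1]{Clark} established diffusion for this equation in the case of hard spheres, extending the method that Clark, De Roeck and Maes~\cite{CDM} had used for bounded generators on a lattice. He showed that the rescaled position converges in distribution to a Gaussian if the operators $X_j\rho$ are trace class, and that the second moments equal $\delta_{ij}Dt+O(1)$ under further conditions on the initial state $\rho$. His proof perturbs an isolated eigenvalue, and he points out in~\cite[Sect.~2.2.4]{Clark} that it does not apply as it stands to softer short-range potentials. I know of no later work that covers them.

This article extends that theorem in three directions. First, hard spheres are replaced by general short-range central interactions, including those for which there is no spectral gap. Second, convergence in distribution of the position is replaced by trace-norm convergence of the whole state, with no condition on the initial state. Third, I identify exactly when normal diffusion fails. Among the potentials considered, it fails precisely at a zero-energy resonance, where the correct spatial scale is $\sqrt{t\log t}$. The second-moment estimate is extended as well.

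For other quantum models, diffusion has been proved in~\cite{ESY,KS,DFP}, among other places. Trace-norm convergence to a Gaussian state is familiar from quantum central limit theorems~\cite{BDLR}, where the limit is a fixed state. Logarithmic superdiffusion occurs in classical kinetic models because of heavy-tailed flights~\cite{MMM,MT}. The mechanism found here is different: it comes from the displacement of the particle during very slow collisions.

Section~\ref{SecModel} contains the model and the results, and Sect.~\ref{SecCons} constructs the dynamics. Sections~\ref{SecFiber}--\ref{SecSmall} develop the estimates, which are combined in Sect.~\ref{SecProof}.

\section{Model, results, and discussion}\label{SecModel}

\subsection{The model and the main theorems}

Set $\hbar=1$ and $\br{x}=(1+|x|^2)^{1/2}$. The test particle has mass $M$, position $X$ and momentum $P$. The gas has density $\eta$, inverse temperature $\beta$ and particles of mass $m$. Put $m_*=\frac{mM}{m+M}$, and let $\nu,r,\nu_*$ be the centered Gaussian densities on $\R^3$ whose variances per coordinate are $M/\beta$, $m/\beta$, $m_*/\beta$.

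Let $f(\kappa,\theta)$ be the scattering amplitude at relative momentum $\kappa>0$ and angle $\theta$. For $q\neq0$ and $w\in q^\perp$, define
\[
F(w,q)=f(\kappa,\theta),\qquad\text{where}\quad |w|=\kappa\cos\tfrac\theta2,\quad |q|=2\kappa\sin\tfrac\theta2 .
\]
The subscripts $\parallel$ and $\perp$ denote components relative to $q$. The equation of~\cite{VH,Clark} for a density matrix on $L^2(\R^3)$ is
\begin{equation}\label{Dyn}
\frac{d\rho_t}{dt}=-\ii[H(P),\rho_t]+\int_{\R^3} dq\int_{q^\perp}dv\,e^{\ii q\cdot X}L_{q,v}(P)\rho_tL_{q,v}(P)^*e^{-\ii q\cdot X}-\frac12\{\cE(P),\rho_t\},
\end{equation}
with $\rho_0=\rho$, $\cE(p)=\int dq\,dv\,|L_{q,v}(p)|^2$, and
\begin{align*}
L_{q,v}(p)&=\Big(\frac{\eta m}{m_*^2|q|}\,r\big(v+\tfrac{m}{2m_*}q+\tfrac mMp_\parallel\big)\Big)^{1/2}F\big(\tfrac{m_*}{m}v-\tfrac{m_*}{M}p_\perp,\,q\big),\\
H(p)&=\frac{p^2}{2M}-\frac{2\pi\eta}{m_*}\int dz\,r(z)\re f\big(|\tfrac{m_*}{m}z-\tfrac{m_*}{M}p|,0\big).
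\end{align*}

A \emph{short-range interaction} consists of a hard core of radius $a\ge0$ and a real measurable potential $V$ on $(a,\infty)$ such that
\[
|V(x)|\le C\br{x}^{-\alpha}\quad\text{for some }\alpha>3 .
\]
The free case, $a=0$ and $V=0$ a.e., is excluded. With $U=2m_*V$, the \emph{regular solution} of
\begin{equation}\label{Radial}
u''=\big(\ell(\ell+1)x^{-2}+U-\kappa^2\big)u
\end{equation}
is the solution vanishing at $a$, which is unique up to a factor. The phase shifts are defined by normalizing it so that $u=\sin(\kappa x-\frac{\ell\pi}2+\delta_\ell(\kappa))+o(1)$ at infinity. The amplitude is
\begin{equation}\label{Waves}
f(\kappa,\theta)=\frac1{2\ii\kappa}\sum_{\ell\ge0}(2\ell+1)(S_\ell(\kappa)-1)P_\ell(\cos\theta),\qquad S_\ell=e^{2\ii\delta_\ell},
\end{equation}
where $P_\ell$ are the Legendre polynomials. There is a \emph{zero-energy resonance} if the regular solution with $\ell=0$, $\kappa=0$ is bounded, that is, if the scattering length is infinite.

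Let $G_\varsigma$ be the operator whose kernel in the momentum representation is
\[
G_\varsigma(p_1,p_2)=\nu\big(\tfrac{p_1+p_2}2\big)\,e^{-\frac\varsigma2|p_1-p_2|^2}.
\]
For $\varsigma\ge\beta/4M$ this is a density matrix. Its Wigner function is the product of $\nu$ and a centered spatial Gaussian with covariance $\varsigma I_3$. The trace norm is denoted by $\|\cdot\|_{\mathbf 1}$.

\begin{theorem}\label{Main}
Let $f$ come from a short-range interaction, and let $\rho$ be any density matrix.
\begin{enumerate}
\item If there is no zero-energy resonance, then the constant $D$ in~\eqref{Dconst} is finite and positive, and
\begin{equation}\label{Normal}
\lim_{t\to\infty}\|\rho_t-G_{Dt}\|_{\mathbf 1}=0 .
\end{equation}
Moreover, there are $C,n$, independent of $\rho$ and $t$, such that
\begin{equation}\label{Moments}
\big|\Tr[X_iX_j\rho_t]-\delta_{ij}Dt\big|\le C\Tr\big[(|X|^2+\br{P}^n)\rho\big]
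\end{equation}
whenever the right side is finite. If $a>0$, one can take $n=3$.
\item If there is a zero-energy resonance, then
\begin{equation}\label{Super}
\lim_{t\to\infty}\|\rho_t-G_{D_*t\log t}\|_{\mathbf 1}=0,\qquad D_*=\frac{\sqrt{2\pi}\,\eta\,\beta^{3/2}}{3M^2\sqrt{m_*}} .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{Main} follows from a result for arbitrary measurable amplitudes. Write $\sigma_{\rm tot}(\kappa)=\int d\Omega\,|f|^2$ and $\sigma_{\rm vis}(\kappa)=\int d\Omega\,|f|^2\sin^2\theta$, and assume that for some $C,c,\kappa_0>0$ and $N,\gamma\ge0$,
\begin{align}
\sigma_{\rm tot}(\kappa)+|f(\kappa,0)|^2&\le C(\kappa^{-2}+\kappa^N)&&\text{for }\kappa>0,\tag{A1}\label{A1}\\
\sigma_{\rm vis}(\kappa)&\ge c\kappa^{-\gamma}&&\text{for }\kappa\ge\kappa_0.\tag{A2}\label{A2}
\end{align}
Call $f$ \emph{regular} if the distributional gradient $\nabla_wF$ is a function and
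\begin{equation}\label{Reg}
\int_0^\infty d\kappa\,\kappa^3e^{-\beta\kappa^2/2m_*}\int d\Omega\,|\nabla_wF|^2<\infty .
\end{equation}
Call it \emph{tempered} if this holds with $\br\kappa^{-N}$ in place of the exponential for some $N$, and \emph{resonant} if $f-\ii/\kappa$ is tempered.

\begin{theorem}\label{General}
Assume \eqref{A1} and \eqref{A2}, and let $\rho$ be any density matrix.
\begin{enumerate}
\item If $f$ is regular, then $0<D<\infty$ and \eqref{Normal} holds.
\item If $f$ is resonant, then \eqref{Super} holds.
\item If $f$ is not regular, then $\sup_{x\in\R^3}\Tr[1(|X-x|\le R\sqrt t)\rho_t]\to0$ as $t\to\infty$, for every $R>0$.
\item If $f$ is tempered, then \eqref{Moments} holds for some $C,n$.
\end{enumerate}
\end{theorem}

By Parts (1) and (3), condition~\eqref{Reg} is necessary and sufficient for normal diffusion.

\subsection{Discussion}

\subsubsection{Scope of the results}

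The hard sphere has no resonance, since its zero-energy solution is $x-a$. The conditions used for the second moments in~\cite{Clark} imply $\Tr[(|X|^2+\br P^3)\rho]<\infty$. Theorem~\ref{Main} therefore contains both statements of~\cite[Thm.~2.1]{Clark}. It also covers square wells, Gaussian and Morse potentials, and hard cores with a van der Waals tail. A square well of radius $b$ and depth $\pi^2/(8m_*b^2)$ is resonant.

The trace norm controls all measurements at once. In particular, the position density approaches the Gaussian density in $L^1$. I do not obtain a rate in~\eqref{Normal} or~\eqref{Super}; translating $\rho$ shows that no rate can be uniform in the initial state. All statements concern equation~\eqref{Dyn}, and its derivation from a microscopic model is not addressed.

\subsubsection{The diffusion constant}

Let $p_t$ be the Markov process that jumps from $p$ to $p+q$ at rate $|L_{q,v}(p)|^2dq\,dv$, and let $\E_\nu$ denote expectation when $p_0$ has density $\nu$. For regular $f$, define the effective velocity
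\[
\fv(p)=\nabla H(p)-\im\int dq\,dv\,\overline{L_{q,v}(p)}\,\nabla L_{q,v}(p).
\]
Then $D=D_{\rm jps}+D_{\rm kin}$, where
\begin{equation}\label{Dconst}
D_{\rm jps}=\frac13\int dp\,\nu(p)\int dq\,dv\,|\nabla L_{q,v}(p)|^2,\qquad
D_{\rm kin}=\frac23\int_0^\infty dt\,\E_\nu[\fv(p_0)\cdot\fv(p_t)].
\end{equation}
The splitting into a part due to spatial jumps and a kinetic part is from~\cite{CDM,Clark}. The prefactor of $D_{\rm kin}$ is printed as $\frac13$ in~\cite{Clark}. With the covariance normalized as $Dt$ it should be $\frac23$, which is obtained below by two independent computations.

At a resonance, $f\approx\ii/\kappa$ for small $\kappa$. The collision rate stays finite, but~\eqref{Reg} diverges like $\int_0d\kappa/\kappa$. This divergence of $D_{\rm jps}$ produces the logarithm in~\eqref{Super}.

\subsubsection{Remarks on the method}

As in~\cite{CDM,Clark}, translation covariance splits the dynamics into fibers labeled by $k\in\R^3$. I study them by energy estimates in $L^2(\nu)$ rather than by spectral perturbation. The main observation is~\eqref{Sech}: comparing a collision with its reverse shows that each fiber dissipates at order $k^2$, without any smoothness of $f$. The resulting decay is integrable in $k$. It leads to a Hilbert--Schmidt estimate that is accurate enough to control the trace norm.

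Several other ingredients are established techniques. These are the approximate correctors of Kipnis and Varadhan~\cite{KV}, comparison with Maxwell molecules~\cite{BM,LMT}, decay from weak Poincar\'e inequalities~\cite{RW}, and Harris-type arguments~\cite{DFG,CM}. The phase-shift bounds use a radial form of the multiplier estimates of~\cite{PV} and the virial theorem for scattering~\cite{RH}. The low-energy behavior of $S_\ell$ is classical~\cite{Newton,JK,Klaus}. I include a proof because bounds on derivatives are needed for all $\alpha>3$.

\section{Construction of the dynamics}\label{SecCons}

Conditions \eqref{A1} and \eqref{A2} are in force from now on, except in Lem.~\ref{Scat}, which verifies them. The constants $c,C,N$ may change from line to line.

At fixed $p$, replace $v$ by $w=\frac{m_*}mv-\frac{m_*}Mp_\perp$. The relative momenta before and after the collision are $\vec\kappa=w+q/2$ and $w-q/2$. Both have length $\kappa$, and the angle between them is $\theta$. The incoming gas particle has momentum $z=\frac m{m_*}\vec\kappa+\frac mMp$. Define
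\[
d\lambda=\frac{\eta m^3}{m_*^4}\frac{dq\,dw}{|q|},\qquad d\lambda_p=r(z)\,d\lambda,\qquad d\mu=\nu(p)\,dp\,d\lambda_p ,
\]
so that $|L_{q,v}(p)|^2dq\,dv=|F|^2d\lambda_p$. Both $|q|^{-1}dq\,dw$ and $\kappa\,d\vec\kappa\,d\Omega$ equal $\delta(w\cdot q)\,d^3q\,d^3w$, where $d\Omega$ refers to the outgoing direction. Hence
\begin{equation}\label{Classical}
d\lambda_p=\frac\eta{m_*}\,\kappa\,r(z)\,dz\,d\Omega .
\end{equation}
Under $\nu(p)r(z)\,dp\,dz$, the vectors $p+z$ and $\vec\kappa$ are independent, and $\vec\kappa$ has density $\nu_*$. The $(w,q)$-marginal of $\mu$ is therefore
\begin{equation}\label{Marginal}
\frac\eta{m_*}\,\kappa\,\nu_*(\vec\kappa)\,d\vec\kappa\,d\Omega=\Big(\frac{m_*}m\Big)^3\nu_*(\vec\kappa)\,d\lambda .
\end{equation}
Since $\br\kappa\le C\br p\br z$, for all $b,N\ge0$ there is a $C$ such that
\begin{equation}\label{Weight}
r(z)e^{b|z|}\le C\br p^N\br\kappa^{-N}.
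\end{equation}

The functions $\cE$ and $H-p^2/2M$ are Gaussian convolutions. By~\eqref{A1} they are smooth, and they and their derivatives are polynomially bounded. By~\eqref{A2}, $\cE>0$.

The \emph{reversal} $(p,w,q)\mapsto(p+q,w,-q)$ sends $z$ to $z-q$. It preserves $p+z$, $\kappa$ and $\theta$, and hence also $\mu$ and $F$. Composition with the reversal is denoted by a superscript $\sharp$. For a function of $p$, I write $\Delta g=g^\sharp-g=g(p+q)-g(p)$.

As in~\cite[Sect.~3]{Clark}, the solution of~\eqref{Dyn} means the minimal solution~\cite{Davies,Holevo}, given by the expansion in the number of collisions. For a record $\omega=(t_j,q_j,v_j)_{j\le n}$ with $0<t_1<\dots<t_n<t$, set $p_s=p+\sum_{t_j\le s}q_j$, $Q=\sum_jq_j$, and
\[
K_\omega(p)=\exp\Big(-\int_0^tds\,\big(\ii H+\tfrac12\cE\big)(p_s)\Big)\prod_{j=1}^nL_{q_j,v_j}(p_{t_j-}).
\]
Then
\begin{equation}\label{Dyson}
\rho_t=\sum_{n\ge0}\int d\omega\,e^{\ii Q\cdot X}K_\omega(P)\,\rho\,K_\omega(P)^*e^{-\ii Q\cdot X}.
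\end{equation}

\begin{lemma}
The map $\rho\mapsto\rho_t$ preserves the trace and contracts trace distances.
\end{lemma}

\begin{proof}
The function $|K_\omega(p)|^2$ is the density of the record of the jump process started at $p$. It thus suffices to exclude explosion for a.e.\ $p$. By reversal, the chain $\xi_j$ of successively visited momenta has an invariant probability density proportional to $\nu\cE>0$. Started from this density, the sequence $1/\cE(\xi_j)$ is stationary and positive, so its sum diverges almost surely. This excludes explosion. Contraction follows from positivity and trace preservation.
\end{proof}

\section{The fiber decomposition and its dissipation}\label{SecFiber}

For functions of momentum, $\|g\|_b$ is the norm in $L^b(\nu)$, $\E_\nu g=\int\nu g$, and $\tilde g=g-\E_\nu g$. The Dirichlet form of the momentum process is
\[
\cD(\chi,g)=\frac12\int d\mu\,|F|^2\,\overline{\Delta\chi}\,\Delta g,\qquad \cD(g)=\cD(g,g).
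\]

\subsection{The equation on a fiber}

Fix $k\in\R^3$. Replacing $p$ by $p\pm k/2$ in $L_{q,v}(p)$ amounts to replacing its factor $F$ by
\[
A_\pm=\exp\Big(\mp\frac{\beta}{4M}z\cdot k_\parallel-\frac{\beta m}{16M^2}k_\parallel^2\Big)F_\pm,\qquad F_\pm=F\big(w\mp\tfrac{m_*}{2M}k_\perp,q\big).
\]
Put $J=A_-\overline{A_+}$, $\Sigma=\frac12(|A_+|^2+|A_-|^2)$ and $y=\beta q\cdot k/4M$. Detailed balance takes the form
\begin{equation}\label{Balance}
A_\pm^\sharp=e^{\pm y}A_\pm,\qquad J^\sharp=J=e^{-\beta mk_\parallel^2/8M^2}F_-\overline{F_+}.
\end{equation}
Let $h_k(p)=H(p-k/2)-H(p+k/2)$. For $0<R\le\infty$ define
\begin{align*}
I_k^R(p)&=\frac12\int_{\kappa\le R}d\lambda_p\,|A_+-A_-|^2,&\cI^R(k)&=\E_\nu I^R_k,\\
B_k(p)&=h_k(p)-\int d\lambda_p\,\im J,&\Xi(k)&=\sum_\pm\int d\mu\,|A_\pm-F|^2 .
\end{align*}
The superscript is omitted when $R=\infty$. By orthogonal invariance, $\cI^R(k)$ depends only on $|k|$, and $B_k(-p)=B_{-k}(p)=-B_k(p)$. In particular $\E_\nu B_k=0$.

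Write $\rho_t(p-k/2,p+k/2)=\nu(p)g_t(p)$, so that $\E_\nu g_t=\Tr[e^{\ii k\cdot X}\rho_t]$. After a reversal in the gain term, \eqref{Dyson} becomes the collision expansion for
\begin{align}
\partial_tg_t&=-\Big(\ii h_k+\int d\lambda_p\,\Sigma\Big)g_t+\int d\lambda_p\,Jg_t^\sharp\notag\\
&=-(I_k+\ii B_k)g_t+\int d\lambda_p\,J\,\Delta g_t .\label{Fiber}
\end{align}
Since $|J|\le\Sigma$, induction shows that all partial sums of this expansion are bounded by $\|g_0\|_\infty$, even if each term is replaced by its modulus. For bounded $g_0$, therefore, $\|g_t\|_\infty\le\|g_0\|_\infty$, equation~\eqref{Fiber} holds for a.e.\ $p$, and $|\partial_tg_t|\le C\br p^N$. One may thus differentiate under $\E_\nu$, which gives
\begin{equation}\label{Energy}
\frac d{dt}\|g_t\|_2^2=-2\cS_k(g_t),
\end{equation}
where
\begin{equation}\label{Diss}
\cS_k(g)=\int d\mu\,\big(\Sigma|g|^2-\re(J\bar gg^\sharp)\big)=\E_\nu[I_k|g|^2]+\frac12\int d\mu\,\re J\,|\Delta g|^2 .
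\end{equation}
The second equality uses $J^\sharp=J$. By a \emph{fiber solution} I mean the solution just described with $|g_0|\le1$, and I write $\fm_t=\E_\nu g_t$.

\subsection{Consequences of detailed balance}

\begin{lemma}\label{Lower}
Let $|g|\le1$.
\begin{enumerate}
\item For each $k_0$ there are $c,N>0$ with $\cS_k(g)\ge ck^2\,\E_\nu[\br p^{-N}|g|^2]$ for $|k|\le k_0$.
\item $\cD(g)\le2\cS_k(g)+6\,\Xi(k)$.
\item $\cS_k(g)\ge\cI^R(k)|\E_\nu g|^2-2\E_\nu[I_k^R|\tilde g|]$ for $0<R\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\prt{Part (1):} By Cauchy--Schwarz and~\eqref{Balance},
\[
(\Sigma\Sigma^\sharp)^{1/2}\ge\tfrac12\big(|A_-||A_+^\sharp|+|A_+||A_-^\sharp|\big)=|J|\cosh y .
\]
Hence $|J\bar gg^\sharp|\le\frac12(\Sigma|g|^2+\Sigma^\sharp|g^\sharp|^2)\sech y$. Reversing the second term gives
\begin{equation}\label{Sech}
\cS_k(g)\ge\int d\mu\,\Sigma\,(1-\sech y)|g|^2=\frac12\sum_\pm\E_\nu\big[\Theta_k(p\pm\tfrac k2)|g|^2\big],
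\end{equation}
where $\Theta_k(p)=\int d\lambda_p|F|^2(1-\sech y)$.

As $|y|\le C\kappa$, one has $1-\sech y\ge c(q\cdot k)^2\br\kappa^{-2}$. Let $k_1,k_2$ be the components of $k$ along and across $\vec\kappa$. The average of $(q\cdot k)^2$ over the azimuth of the outgoing direction is
\[
\kappa^2\big((1-\cos\theta)^2k_1^2+\tfrac12\sin^2\theta\,k_2^2\big)\ge\tfrac14\kappa^2k^2\sin^4\theta .
\]
For $\kappa\ge\kappa_0$, $\int d\Omega|f|^2\sin^4\theta\ge\sigma_{\rm vis}^2/\sigma_{\rm tot}\ge c\kappa^{-N}$. The condition $\kappa<\kappa_0$ excludes only a ball of fixed radius from the $z$-integration in~\eqref{Classical}. Thus $\Theta_k(p)\ge ck^2\br p^{-N}$.

\prt{Part (2):} Expanding $A_\pm$ around $F$ gives $\re J\ge\frac12|F|^2-\frac32\sum_\pm|A_\pm-F|^2$. Insert this in the last expression in~\eqref{Diss} and use $|\Delta g|\le2$.

\prt{Part (3):} The sets $\{\kappa>R\}$ and $\{\kappa\le R\}$ are invariant under reversal. The first contributes a nonnegative amount to $\cS_k(g)$, by the proof of~\eqref{Sech}. On the second, use the last expression in~\eqref{Diss}. The negative part of $\re J$ is reversal invariant and at most $\frac14|A_+-A_-|^2$, while $|\Delta g|^2\le2|\tilde g|^2+2|\tilde g^\sharp|^2$. It follows that $\cS_k(g)\ge\E_\nu[I_k^R(|g|^2-|\tilde g|^2)]$. Finally, $|g|^2-|\tilde g|^2\ge|\E_\nu g|^2-2|\tilde g|$.
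\end{proof}

\begin{proposition}\label{Decay}
For all $n,k_0$ there is a $C$ such that every fiber solution with $|k|\le k_0$ satisfies $\|g_t\|_2^2\le C(1+tk^2)^{-n}$.
\end{proposition}

\begin{proof}
Let $\tau_R=\E_\nu1(\br p>R)$. Part (1) of Lem.~\ref{Lower} gives $\cS_k(g_t)\ge ck^2R^{-N}(\|g_t\|_2^2-\tau_R)$. By~\eqref{Energy}, $\|g_t\|_2^2\le e^{-2ctk^2R^{-N}}+\tau_R$. Choose $R^{2N}=1+tk^2$ and use the Gaussian tail of $\nu$.
\end{proof}

\section{The momentum dynamics}\label{SecMom}

The momentum process has generator $\mathcal Gg=\int d\lambda_p|F|^2\Delta g$. Its semigroup $T_t$ solves~\eqref{Fiber} with $k=0$ and is symmetric in $L^2(\nu)$. The next inequality takes the place of a spectral gap.

\begin{proposition}\label{Poincare}
For $1\le b<2$ there is a $C$ such that $\|\tilde g\|_b\le C\,\cD(g)^{1/2}$ for all bounded $g$.
\end{proposition}

\begin{proof}
I may assume $b>1$. Let $(p,z)$ have density $\nu\otimes r$, and put $\mathsf c=\frac M{M+m}(p+z)$, so that $p=\mathsf c-\vec\kappa$. Let $\mathcal F$ be the $\sigma$-field generated by $\mathsf c$ and $\kappa$. Given $\mathcal F$, the direction of $\vec\kappa$ is uniform. Define
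\[
Zg=1(\kappa>\kappa_0)\big(g(p)-\E[g(p)|\mathcal F]\big),\qquad \mathcal Ag=\E[Zg\,|\,p].
\]

For $\ell\ge1$, Laplace's integral for the Legendre polynomials gives
\[
|P_\ell(\cos\theta)|\le\frac1\pi\int_0^\pi d\phi\,(1-\sin^2\theta\sin^2\phi)^{1/2}\le1-\tfrac14\sin^2\theta .
\]
Expand $g(\mathsf c-\vec\kappa)$ in spherical harmonics at fixed $\mathsf c,\kappa$. In $\cD(g)$, the harmonics of degree $\ell$ carry the weight $\frac{\eta\kappa}{m_*}\int d\Omega|f|^2(1-P_\ell)$. Hence $\cD(g)\ge c\,\E[\kappa\,\sigma_{\rm vis}(\kappa)|Zg|^2]$. All moments of $\kappa$ are finite, so \eqref{A2} and H\"older's inequality yield
\begin{equation}\label{Compare}
\|\mathcal Ag\|_b\le(\E|Zg|^b)^{1/b}\le C\,\cD(g)^{1/2}.
\end{equation}

Next I show that $\mathcal A$ has a spectral gap in $L^2(\nu)$. Its quadratic form is $\E|Zg|^2$, so $0\le\mathcal A\le1$. If $Zg=0$, then $g(p)=g(p+q)$ for $\mu$-a.e.\ collision with $|w|>\kappa_0$, and $g$ is constant. Moreover $\mathcal A=\mathbb P(\kappa>\kappa_0|p)-\mathcal K_1$, where the first term is bounded below by a positive constant and
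\[
0\le\mathcal K_1\le\mathcal K_0,\qquad \mathcal K_0g=\E\big[\E[g(p)|\mathcal F]\,\big|\,p\big]=\int dO\;\E[g(\mathsf c-O\vec\kappa)\,|\,p].
\]
Here $O$ is uniform among orthogonal matrices of determinant $-1$. The vectors $p$ and $\mathsf c-O\vec\kappa$ are jointly Gaussian, each with density $\nu$, and their correlation matrix is $C_O=(M+mO)/(M+m)$. The operator under the integral thus preserves the space of Hermite polynomials of degree $n$, on which its norm is at most $\|C_O\|^n$. Almost surely $1$ is not an eigenvalue of $O$, and then $\|C_O\|<1$. By dominated convergence $\mathcal K_0$ is compact, and hence so is $\mathcal K_1$. Weyl's theorem now gives the gap.

The operator $1-\mathcal A$ is Markov and preserves $\nu$. The norm of $(1-\mathcal A)^n-\E_\nu$ is therefore at most $2$ on $L^1(\nu)$, and it decays exponentially on $L^2(\nu)$. By interpolation it decays exponentially on $L^b(\nu)$. Summing over $n$ gives $\|\tilde g\|_b\le C\|\mathcal Ag\|_b$, and \eqref{Compare} finishes the proof.
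\end{proof}

The following estimate is needed only for the second moments.

\begin{proposition}\label{Ergodic}
Let $d=\max(\gamma-1,0)$ and $n\ge d+1$. If $|g|\le\br p^n$, then for a.e.\ $p$,
\[
|T_tg(p)-\E_\nu g|\le C_n(1+t)^{-2}\br p^{n+2d}.
\]
\end{proposition}

\begin{proof}
I first prove the drift inequality
\begin{equation}\label{Drift}
\mathcal G\br p^n\le C-c\br p^{n-d}.
\end{equation}
With $\mathsf c$ as above and a suitable azimuth $\phi$,
\[
|p+q|^2-p^2=2\mathsf c\cdot q=2(1-\cos\theta)\,\mathsf c\cdot\vec\kappa+2\tfrac{m_*}m|p\times z|\sin\theta\cos\phi .
\]
Therefore $\br{p+q}^2/\br p^2=x+b_2\sin\theta\cos\phi$, where $x=1-b_1(1-\cos\theta)$. As $|p|\to\infty$, uniformly for $|z|\le|p|^{1/2}$, one has $b_1\to2mM/(M+m)^2$ and $b_2\to0$. For large $p$, $0\le x\le1$, since $x$ is the average of a positive quantity. For an integer $j\ge1$, the $\phi$-average of the $j$th power of the ratio is then at most
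\[
x+C_jb_2^2\sin^2\theta\le1-c\sin^2\theta .
\]
In this range $\kappa\asymp|p|$. By~\eqref{A1}, the contribution of $|z|>|p|^{1/2}$ decays faster than any power of $|p|$. Thus \eqref{A2} gives $\mathcal G\br p^{2j}\le-c\br p^{2j+1-\gamma}$ for large $p$. For $0<b\le1$ and $W>0$, concavity gives $\mathcal GW^b\le bW^{b-1}\mathcal GW$, and \eqref{Drift} follows.

Let $\varrho_t$ be the forward evolution of a signed density $\varrho$, and put $[\varrho]_n=\int dp\,\br p^n|\varrho|$. For bounded $g$, \eqref{Energy} shows that $\int_0^\infty\cD(T_tg)\,dt<\infty$ and that $\|T_t\tilde g\|_2$ decreases. By Prop.~\ref{Poincare} it decreases to zero. By symmetry and density, $[\varrho_t-\nu]_0\to0$ for every probability density $\varrho$, uniformly on $L^1$-compact sets. The density of the momentum after the first jump depends continuously in $L^1$ on the starting point, by~\eqref{Weight}, and $\cE$ is continuous and positive. Conditioning on the first jump shows that the law of $p_t$ tends to $\nu$ in total variation, locally uniformly in $p_0$. For each $\epsilon>0$ there is consequently a $t_0$ such that
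\begin{equation}\label{Mix}
[\varrho_{t_0}]_0\le\epsilon[\varrho]_1\qquad\text{whenever }\textstyle\int\varrho=0 .
\end{equation}

Suppose that $\int\varrho=0$ and that $\varrho$ has all moments. By~\eqref{Drift}, the moments stay bounded on finite time intervals. The function $|\varrho_t|$ is a subsolution of the forward equation, so
\[
[\varrho_t]_n+c\int_0^tds\,[\varrho_s]_{n-d}\le[\varrho]_n+C\int_0^tds\,[\varrho_s]_0 .
\]
By~\eqref{Mix}, the last integral is at most $t_0[\varrho]_0+\epsilon\int_0^t[\varrho_s]_1ds$. For small $\epsilon$ its second part is absorbed on the left, which gives
\[
\sup_t[\varrho_t]_n+\int_0^\infty ds\,[\varrho_s]_{n-d}\le C[\varrho]_n .
\]
It follows that $t[\varrho_t]_n\le C\int_0^t[\varrho_s]_nds\le C[\varrho]_{n+d}$. Using this on each half of $[0,t]$ yields $[\varrho_t]_n\le C(1+t)^{-2}[\varrho]_{n+2d}$. The claim follows by duality, on taking $\varrho+\nu$ to be any compactly supported probability density.
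\end{proof}

\section{Smoothness of the amplitude and of the fiber generators}\label{SecSmooth}

The first lemma places short-range interactions within the scope of Thm.~\ref{General}.

\begin{lemma}\label{Scat}
Let $f$ come from a short-range interaction. Set $\check F=F-\ii/\kappa$ if there is a zero-energy resonance, and $\check F=F$ otherwise.
\begin{enumerate}
\item $|f|\le C(\kappa^{-1}+\kappa)$ and $\sigma_{\rm tot}(\kappa)+\int d\Omega\,|\nabla_w\check F|^2\le C(1+\kappa^{-2})$.
\item Condition \eqref{A2} holds with $\gamma=0$ if $a>0$, and with $\gamma=4$ if $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
I may assume $3<\alpha<4$. Let $u$ be the normalized regular solution of~\eqref{Radial}, and let $u_0(x)=\kappa x\,j_\ell(\kappa x)$ be its free counterpart. Put $\Lambda=\ell(\ell+1)$ and $E=u'^2+(\kappa^2-\Lambda x^{-2})u^2$. Integrals run over $(a,\infty)$ unless indicated, and a dot denotes $\partial_\kappa$. The argument rests on the identities
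\begin{align}
\kappa\sin\delta_\ell&=-u_0(a)u'(a)-\int Uu_0u,\label{Sine}\\
\kappa^2\dot\delta_\ell&=-au'(a)^2+\int U(u^2-2xuu').\label{Virial}
\end{align}
The first follows by differentiating the Wronskian of $u_0$ and $u$. For the second, the function $\kappa(u'\dot u-u\dot u')-xE+uu'$ has derivative $U(u^2-2xuu')$, equals $-au'(a)^2$ at $a$, and tends to $\kappa^2\dot\delta_\ell$ at infinity. Here I use the standard facts that $\delta_\ell$ is $C^1$ for $\kappa>0$ and that the Jost asymptotics may be differentiated in $x$ and $\kappa$. They follow from the Volterra equation because $\int\br x^2|U|<\infty$; see~\cite[Ch.~12]{Newton}.

\prt{Part (1):} I estimate the phase shifts in three regimes and then sum.

\prt{(i) \emph{Large $\kappa+\ell$.}} Let $\mathsf N=\kappa^2+2\int|Uuu'|$. From $E'=2\Lambda x^{-3}u^2+2Uuu'$, $E(a)=u'(a)^2$ and $E(\infty)=\kappa^2$, one obtains $E\le\mathsf N$ and
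\begin{equation}\label{Morawetz}
u'(a)^2+2\Lambda\int\frac{u^2}{x^3}\le\mathsf N,\qquad \int_a^R(u'^2+\kappa^2u^2)=\int_a^R\Big(E+\frac{\Lambda u^2}{x^2}\Big)\le2R\,\mathsf N .
\end{equation}
Dyadic summation gives $\int|U|u'^2\le C\mathsf N$ and $\int|U|u^2\le C\mathsf N/(\kappa^2+\Lambda)$. Hence $\mathsf N\le\kappa^2+C\mathsf N/(\kappa+\ell)$, and there is an $\ell_0$ such that $\mathsf N\le2\kappa^2$ for $\kappa+\ell\ge\ell_0$. Then $\int_a^R|uu'|\le2\kappa R$, and \eqref{Virial} yields
\begin{equation}\label{High}
|\dot\delta_\ell|\le C\qquad\text{for }\kappa\ge\ell_0\text{ and all }\ell .
\end{equation}

\prt{(ii) \emph{The range $\ell\ge\ell_0(1+\kappa)$.}} Put $x_0=\ell/4\kappa$. After enlarging $\ell_0$, one has $x_0\ge2a+1$, and the coefficient in~\eqref{Radial} is at least $6x^{-2}$ on $(a,2x_0]$. Up to a sign, $u$ is therefore positive and convex on that interval. Also $u/x^3$ increases there, since $(x^3u'-3x^2u)'\ge0$. By~\eqref{Morawetz}, $|u(x_0)|\le C$. Thus $|u|\le C(x/x_0)^3$ for $x\le x_0$. If $a>0$, convexity gives $|u'(a)|\le|u(2a)|/a\le Cx_0^{-3}$. It follows that
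\[
\int x^{-\alpha}u^2\le Cx_0^{1-\alpha},\qquad \int x^{1-\alpha}|uu'|\le C\ell\,x_0^{1-\alpha}.
\]
To see this, use~\eqref{Morawetz} on dyadic intervals beyond $x_0$. Below $x_0$ use the pointwise bound, after integrating $|uu'|=\frac12(u^2)'$ by parts. The same bounds hold for $u_0$. By \eqref{Sine} and \eqref{Virial},
\begin{equation}\label{Tail}
\ell|\sin\delta_\ell|+\kappa|\dot\delta_\ell|\le C(\kappa/\ell)^{\alpha-2}.
\end{equation}

\prt{(iii) \emph{Fixed $\ell$ and $\kappa\to0$.}} I claim that
\begin{equation}\label{Low}
\dot\delta_\ell=O(1),\qquad S_\ell=s_\ell+O(\kappa),
\end{equation}
where $s_0=-1$ at a resonance and $s_\ell=1$ in all other cases. Fix a small $\epsilon>0$. Gronwall's inequality for $u^2+\kappa^{-2}u'^2$, started at infinity, gives
\begin{equation}\label{Outer}
|u|+\kappa^{-1}|u'|\le C_\epsilon\qquad\text{for }x\ge\epsilon/\kappa .
\end{equation}

At zero energy, \eqref{Radial} has solutions asymptotic to $x^{\ell+1}$ and $x^{-\ell}$, with the corresponding bounds on their derivatives. Let $\phi_0$ be the regular zero-energy solution. Let $\vartheta$ be a solution of the other growth type, normalized by $\phi_0\vartheta'-\phi_0'\vartheta=1$. Then $u=c_\kappa\phi$ for a constant $c_\kappa$, where
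\[
\phi=\phi_0+\kappa^2\mathcal T\phi,\qquad \mathcal Tg(x)=\int_a^xdx'\,\big(\phi_0(x)\vartheta(x')-\vartheta(x)\phi_0(x')\big)g(x').
\]
Let $|g|_n$ be the supremum of $(|g|+x|g'|)/(x^{\ell+1}\br x^{n-\ell-1})$ over $(a,\epsilon/\kappa]$. Integrating the powers shows that $|\mathcal Tg|_{n+2}\le C|g|_n$ for $n\ge\ell$, with $C$ independent of $\epsilon$ and $\kappa$. For $\kappa\le\epsilon$, the operator $\kappa^2\mathcal T$ therefore has norm $O(\epsilon^2)$ with respect to $|\cdot|_n$. In each of the following cases, $c_\kappa$ is bounded by using~\eqref{Outer} at $x=\epsilon/\kappa$.
\begin{itemize}
\item[(a)] \emph{$\phi_0$ grows like $x^{\ell+1}$.} Here $|\phi-\phi_0|_{\ell+1}\le C\epsilon^2$, so $c_\kappa=O(\kappa^{\ell+1})$.
\item[(b)] \emph{$\phi_0$ is bounded and $\ell=0$.} Here $|\phi-\phi_0|_2\le C\kappa^2$, so $c_\kappa=O(1)$.
\item[(c)] \emph{$\phi_0$ is bounded and $\ell\ge1$.} Since $0<\int\phi_0^2<\infty$, the function $\mathcal T\phi_0$ is asymptotic to a nonzero multiple of $x^{\ell+1}$, and $|\mathcal T\phi_0|_{\ell+1}\le C$. Thus $|\phi-\phi_0-\kappa^2\mathcal T\phi_0|_{\ell+1}\le C\epsilon^2\kappa^2$, so $c_\kappa=O(\kappa^{\ell-1})$.
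\end{itemize}
In case (a), these bounds and~\eqref{Outer} give $|u|+x|u'|\le C\kappa x$ for all $x$. As $|u_0|\le C\kappa x$, the claim follows from \eqref{Sine} and \eqref{Virial}.

In cases (b) and (c), they give $u=c_\kappa\phi_0+u_1$, where $u_1'(a)=0$ and, for all $x$,
\[
|c_\kappa|+|\phi_0|+x|\phi_0'|+|u_1|\le C,\qquad |u_1|+x|u_1'|\le C\kappa^2\br x^2 .
\]
The right side of~\eqref{Virial} vanishes when $u$ is replaced by $\phi_0$. Indeed, its derivation applies at $\kappa=0$, where the boundary term at infinity is zero. Hence $\dot\delta_\ell=O(1)$. In case (c), $|u_0|\le C\kappa^2x^2$, and \eqref{Sine} gives $\sin\delta_\ell=O(\kappa)$. In case (b), the Wronskian with $\cos\kappa x$ gives
\[
\kappa\cos\delta_0=u'(a)\cos\kappa a+\int Uu\cos\kappa x=c_\kappa\Big(\phi_0'(a)+\int U\phi_0\Big)+O(\kappa^2).
\]
The bracket equals $\phi_0'(\infty)=0$. This proves~\eqref{Low}.

\prt{(iv) \emph{Summation.}} Since $\alpha>3$, \eqref{Tail} implies $\sum_\ell(2\ell+1)|\sin\delta_\ell|\le C(1+\kappa)^2$. This gives the bounds on $f$ and $\sigma_{\rm tot}$. The derivative with respect to $|w|$ at fixed $q$ is $\cos\frac\theta2\,\partial_\kappa-2\kappa^{-1}\sin\frac\theta2\,\partial_\theta$. The function $\check F$ is given by~\eqref{Waves} with $S_\ell-s_\ell$ in place of $S_\ell-1$. Orthogonality of the $P_\ell(\cos\theta)$, and of their $\theta$-derivatives, gives
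\[
\int d\Omega\,|\nabla_w\check F|^2\le\frac C{\kappa^4}\sum_\ell(2\ell+1)\big(\kappa^2\dot\delta_\ell^2+(\ell+1)^2|S_\ell-s_\ell|^2\big).
\]
The sum is $O(\kappa^2)$ for $\kappa\le\ell_0$ by \eqref{Tail} and \eqref{Low}. It is $O(\kappa^4)$ for $\kappa\ge\ell_0$ by \eqref{High} and \eqref{Tail}. The partial sums of the series for $\check F$ are $C^1$ in $w$, so the same estimate justifies termwise differentiation in the sense of distributions.

\prt{Part (2):} Let $a>0$. The relation $(2\ell+1)P_\ell=P_{\ell+1}'-P_{\ell-1}'$ gives
\[
\sigma_{\rm vis}=\frac\pi{\kappa^2}\sum_{\ell\ge1}\frac{\ell(\ell+1)}{2\ell+1}|S_{\ell+1}-S_{\ell-1}|^2 .
\]
For $V=0$, $S_\ell=-\overline{\mathsf h_\ell(x)}/\mathsf h_\ell(x)$, where $x=\kappa a$ and $\mathsf h_\ell$ is the spherical Hankel function of the first kind. The recurrence and Wronskian relations give
\[
|S_{\ell+1}-S_{\ell-1}|=\frac{2(2\ell+1)}{x^3|\mathsf h_{\ell+1}(x)\mathsf h_{\ell-1}(x)|}.
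\]
By~\cite[\S13.74]{Watson}, $|\mathsf h_\ell(x)|^2\le x^{-1}(x^2-(\ell+\frac12)^2)^{-1/2}$ for $x>\ell+\frac12$. For large $\kappa$, the difference is therefore at least $c$ when $x/4\le\ell\le x/2$. Adding $V$ changes every $S_\ell$ by $O(\kappa^{-1})$. Indeed, with the label ``hs'' for the hard sphere, $\kappa\sin(\delta_\ell-\delta_\ell^{\rm hs})=-\int Uuu^{\rm hs}$, which is bounded uniformly in $\ell$ by (i). Hence $\sigma_{\rm vis}\ge c$ for large $\kappa$.

Let $a=0$. I use the high-energy estimate $\|\br x^{-1}(-\Delta-\kappa^2-\ii0)^{-1}\br x^{-1}\|\le C/\kappa$ for the Laplacian on $L^2(\R^3)$~\cite{Agmon,JK}. Since $\br x^2U$ is bounded and $\br xU\in L^2(\R^3)$, the Born series converges for large $\kappa$, and
\[
f(\kappa,\theta)=-\frac1{4\pi}\int_{\R^3}dx\,e^{\ii q\cdot x}U(|x|)+O(\kappa^{-1})
\]
uniformly in $\theta$. The integral is bounded away from zero on some shell $0<q_1\le|q|\le q_2$. The corresponding directions have $\sin\theta\asymp\kappa^{-1}$ and fill a solid angle of order $\kappa^{-2}$. Hence $\sigma_{\rm vis}\ge c\kappa^{-4}$.
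\end{proof}

I now return to general amplitudes and describe the coefficients of~\eqref{Fiber} for small $k$. For a unit vector $e$, write $\fv_e=e\cdot\fv$.

\begin{lemma}\label{Expand}
As $k\to0$, $\Xi(k)\to0$. Moreover:
\begin{enumerate}
\item If $f$ is regular, then $\Xi(k)=O(k^2)$ and $0<D_{\rm jps}<\infty$. For $k=\epsilon e$ and $\epsilon\downarrow0$, the function $\epsilon^{-2}I_k$ converges in $L^1(\nu)$ to a limit with mean $\frac12D_{\rm jps}$, and $\epsilon^{-1}B_k\to-\fv_e$ in $L^b(\nu)$ for some $b>2$.
\item If $f$ is resonant, then $\cI(k)\sim D_*k^2\log(1/|k|)$, and for small $k$,
\[
\Xi(k)\le C\cI(k),\qquad I_k\le C\cI(k)\br p^N,\qquad |B_k|\le C|k|\br p^N .
\]
\item For $R<\infty$ and $|k|\le1$, $\sup_pI_k^R\le C_R(\cI^R(k)+k^2)$. If $f$ is not regular, then $\liminf_{k\to0}k^{-2}\cI^R(k)$ tends to infinity as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H_N=L^2(\br\kappa^{-N}d\lambda)$, with $N$ large. By~\eqref{A1}, $F\in\mathcal H_N$. Shifts of $w$ preserve $\lambda$, so $F_\pm\to F$ in $\mathcal H_N$. Expanding the exponential in $A_\pm$ and using~\eqref{Weight} gives
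\begin{equation}\label{Gauss}
\int d\lambda_p|A_\pm-F_\pm|^2\le Ck^2\br p^N,\qquad A_\pm-F_\pm=\mp\frac\beta{4M}(z\cdot k_\parallel)F+o(|k|)\ \text{ in }L^2(\mu).
\end{equation}
In particular $\Xi(k)\to0$. I will also use
\begin{equation}\label{ImJ}
|\im J|\le|F_+-F_-||F_+|,\qquad |h_k+k\cdot\nabla H|\le Ck^2\br p^N .
\end{equation}

\prt{Part (1):} Let $\phi=\nu_*(\vec\kappa)^{1/2}$, regarded as a function of $(w,q)$, and let $\pm$ denote the shift that defines $F_\pm$. Both $\phi F$ and $\nabla_w(\phi F)$ lie in $L^2(\lambda)$. Each term of $\phi F_\pm=(\phi F)_\pm+(\phi-\phi_\pm)F_\pm$ is therefore differentiable in $L^2(\lambda)$ at $k=0$. By~\eqref{Marginal}, $F_\pm$ is differentiable in $L^2(\mu)$. Together with~\eqref{Gauss}, this gives
\begin{equation}\label{Adot}
A_\pm=F\pm\tfrac12k\cdot\mathsf A+o(|k|)\ \text{ in }L^2(\mu),\qquad \mathsf A=-\frac\beta{2M}z_\parallel F-\frac{m_*}M\nabla_wF .
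\end{equation}
In this notation, $D_{\rm jps}=\frac13\int d\mu|\mathsf A|^2$ and $\fv=\nabla H-\im\int d\lambda_p\bar F\mathsf A$. The two terms of $\mathsf A$ are orthogonal vectors and $F\not\equiv0$, so $D_{\rm jps}>0$. The assertions now follow from~\eqref{Adot}, except that $\epsilon^{-1}B_k$ has so far been shown to converge only in $L^1(\nu)$.

Completing the square in $\vec\kappa$ gives
\[
\frac{r(z)^2}{\nu_*(\vec\kappa)}=C\nu(p)^{-\frac{2m}{2m+M}}e^{-c|\vec\kappa+c'p|^2}\le C\nu(p)^{-\frac{2m}{2m+M}}\br p^N\br\kappa^{-N}.
\]
By Cauchy--Schwarz,
\begin{align*}
\int d\lambda_p|F_+-F_-||F_+|&\le\|\phi(F_+-F_-)\|_{L^2(\lambda)}\Big(\int d\lambda\,\frac{r(z)^2}{\nu_*(\vec\kappa)}|F_+|^2\Big)^{1/2}\\
&\le C\epsilon\,\br p^N\nu(p)^{-\frac m{2m+M}}.
\end{align*}
By~\eqref{ImJ}, $\epsilon^{-1}B_k$ is bounded in $L^b(\nu)$ for every $b<2+M/m$. By interpolation it converges in each of these spaces.

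\prt{Part (2):} Write $F=\ii/\kappa+\check F$. Since $\check F$ is tempered, $\|\check F_\pm-\check F\|_{\mathcal H_N}\le C|k|$. The shifted values $\kappa_\pm$ satisfy $|\kappa_\pm-\kappa|\le|k|/2$, and the radial part of $\lambda$ is a multiple of $\kappa^3d\kappa$. The integrals of $\kappa^{-2}$ and $\kappa_\pm^{-2}$ over $\{\kappa\le|k|\}$ are thus $O(k^2)$. On $\{\kappa>|k|\}$,
\[
\kappa_\pm^{-1}-\kappa^{-1}=\pm\frac{m_*}{2M}\frac{k\cdot w}{\kappa^3}+O(k^2\kappa^{-3}),
\]
and the square of the remainder also has integral $O(k^2)$. With~\eqref{Weight} and~\eqref{Gauss}, this yields
\[
A_\pm-F=\pm\frac{\ii m_*}{2M}\frac{k\cdot w}{\kappa^3}\,1(|k|<\kappa<1)+R_\pm,\qquad\int d\lambda_p|R_\pm|^2\le Ck^2\br p^N .
\]
Use~\eqref{Marginal}, isotropy, and $\int d\Omega\cos^2\frac\theta2=2\pi$ to obtain
\[
\cI(k)\sim\frac{m_*^2}{2M^2}\cdot\frac{k^2}3\cdot\frac{8\pi^2\eta}{m_*}\,\nu_*(0)\int_{|k|}^1\frac{d\kappa}\kappa=D_*k^2\log\frac1{|k|}.
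\]
The bounds on $\Xi$ and $I_k$ follow from the same decomposition.

For $B_k$, use~\eqref{ImJ}. The contribution of $\check F_+-\check F_-$ is $O(|k|\br p^N)$ by Cauchy--Schwarz. The remaining integrand is at most
\[
|k|\,\kappa_+^{-1}\kappa_-^{-1}|F_+|\le|k|\big(\kappa_-^{-3}+\kappa_+^{-3}+\kappa_+^{-1}|F_+|^2\big).
\]
By~\eqref{A1}, the bracket has a uniformly bounded integral against $\br\kappa^{-N}d\lambda$. Now apply~\eqref{Weight}.

\prt{Part (3):} By~\eqref{Gauss},
\begin{equation}\label{Quot}
\int_{\kappa\le R}d\mu\,|F_+-F_-|^2\le4\cI^R(k)+Ck^2,
\end{equation}
with $C$ independent of $R$. Because $r(z)e^{b|z|}$ is bounded for every $b$,
\[
I_k^R(p)\le C\int_{\kappa\le R}d\lambda\,|F_+-F_-|^2+C_Rk^2 .
\]
Since $\nu_*$ is bounded below on $\{\kappa\le R\}$, the first assertion follows.

Suppose that the lower limits in the second assertion stay bounded as $R\to\infty$. For each $R$, \eqref{Quot} then provides a sequence $\epsilon\to0$ along which $\epsilon^{-1}(F_+-F_-)$, with $k=\epsilon e$, is bounded in $L^2(\{\kappa\le R\},\mu)$ by a constant independent of $R$ and $e$. Any weak limit equals the distribution $-\frac{m_*}Me\cdot\nabla_wF$ on $\{\kappa<R\}$. Hence $\nabla_wF\in L^2(\mu)$, and $f$ is regular.
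\end{proof}

\section{Small fibers and the diffusion constant}\label{SecSmall}

Let $f$ be regular. By Lem.~\ref{Expand}, $\fv_e$ has mean zero and belongs to $L^b(\nu)$ for some $b>2$. Proposition~\ref{Poincare} then gives $|\E_\nu[\fv_eg]|\le C\,\cD(g)^{1/2}$. The bounded functions form a core for $\mathcal G$ in $L^2(\nu)$, because they are dense, lie in its domain, and are preserved by $T_t$. The spectral theorem and isotropy yield
\[
\tfrac12D_{\rm kin}=\int_0^\infty dt\,\E_\nu[\fv_eT_t\fv_e]=\sup_\chi\big\{2\E_\nu[\fv_e\chi]-\cD(\chi)\big\}\in[0,\infty),
\]
where $\chi$ ranges over bounded real functions. Thus $0<D<\infty$. By the Riesz theorem in the completion with respect to $\cD^{1/2}$, for each $\delta>0$ there is a bounded real $\chi$ with
\begin{equation}\label{Corrector}
\big|\E_\nu[\fv_eg]-\cD(\chi,g)\big|\le\delta\,\cD(g)^{1/2}\ \text{ for bounded }g,\qquad\big|\E_\nu[\fv_e\chi]-\tfrac12D_{\rm kin}\big|\le\delta .
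\end{equation}

\begin{proposition}\label{Small}
Let $0<\tau<\infty$. The following hold uniformly over fiber solutions.
\begin{enumerate}
\item Set $\fe(k)=\frac12Dk^2$ if $f$ is regular, and $\fe(k)=\cI(k)$ if $f$ is resonant. If $k\to0$ and $t\,\fe(k)\to\tau$, then $\|g_t-e^{-\tau}\fm_0\|_2\to0$.
\item If $f$ is resonant and $k$ is small, then $\|g_t\|_2^2\le e^{-t\cI(k)}+C\,\cI(k)^{1/2}$ for all $t$.
\item If $f$ is not regular and $t=\tau/k^2$, then $\|g_t\|_2\to0$ as $k\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Energy}, Lem.~\ref{Lower} and Prop.~\ref{Poincare}, $\|g_t\|_2$ is nonincreasing and
\begin{equation}\label{Basic}
\int_0^\infty dt\,\cS_k(g_t)\le\frac12,\qquad \tfrac12\|\tilde g_t\|_2^2\le\|\tilde g_t\|_{3/2}\le C\,\cD(g_t)^{1/2}\le C\big(\cS_k(g_t)+\Xi(k)\big)^{1/2}.
\end{equation}

\prt{Part (1):} Fix $T>\tau$. In both cases $\Xi\le C\fe$, so
\begin{equation}\label{Integrated}
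\int_0^{T/\fe}dt\,\cD(g_t)\le C_T .
\end{equation}
The main step is to prove
\begin{equation}\label{Mean}
\sup_{t\le T/\fe}\big|\fm_t-e^{-t\fe}\fm_0\big|\longrightarrow0\qquad\text{as }k\to0 .
\end{equation}

Suppose that $f$ is regular. By rotation invariance, take $k=\epsilon e$ with $e$ fixed. Choose $\chi$ as in~\eqref{Corrector}, and set $\varphi=1+\ii\epsilon\chi$ and $Y=I_k\varphi-\epsilon B_k\chi$. Test~\eqref{Fiber} against $\varphi$. Reversal and $\E_\nu B_k=0$ give
\begin{equation}\label{Tested}
-\frac d{dt}\E_\nu[\varphi g_t]=\fm_t\,\E_\nu Y+\E_\nu[Y\tilde g_t]+\ii\Big(\E_\nu[B_k\tilde g_t]+\frac\epsilon2\int d\mu\,J\,\Delta\chi\,\Delta g_t\Big).
\end{equation}
By Lem.~\ref{Expand}, $\epsilon^{-2}Y$ converges in $L^1(\nu)$. The mean of its limit is $\frac12D_{\rm jps}+\E_\nu[\fv_e\chi]$, which is within $\delta$ of $D/2$.

By \eqref{Basic} and \eqref{Integrated}, the average of $\|\tilde g_t\|_1$ over $[0,T/\fe]$ tends to zero. Also $|\tilde g_t|\le2$, and the functions $\epsilon^{-2}Y$ are uniformly integrable. The time integral of $|\E_\nu[Y\tilde g_t]|$ is therefore $o(1)$.

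For the last term, use
\[
\big|J-|F|^2\big|\le|F|\sum_\pm|A_\pm-F|+|A_+-F||A_--F| .
\]
Since $\Xi=O(\epsilon^2)$, this implies
\[
\frac12\int d\mu\,J\,\Delta\chi\,\Delta g_t=\cD(\chi,g_t)+O\big(\epsilon\,\cD(g_t)^{1/2}+\epsilon^2\big).
\]
The $L^b$ convergence in Lem.~\ref{Expand} and Prop.~\ref{Poincare} give $\E_\nu[B_k\tilde g_t]=-\epsilon\E_\nu[\fv_eg_t]+o(\epsilon)\cD(g_t)^{1/2}$. By~\eqref{Corrector}, the bracket in~\eqref{Tested} thus has modulus at most $\epsilon(\delta+o(1))\cD(g_t)^{1/2}+O(\epsilon^3)$. By~\eqref{Integrated}, its time integral is at most $C_T\delta+o(1)$, with $C_T$ independent of $\chi$.

Since $\E_\nu[\varphi g_t]=\fm_t+O(\epsilon)$, integrating~\eqref{Tested} yields
\[
\sup_{t\le T/\fe}\Big|\fm_t-\fm_0+\fe\int_0^tds\,\fm_s\Big|\le C_T\delta+o(1).
\]
As $\delta$ is arbitrary, Gronwall's inequality proves~\eqref{Mean}.

Suppose that $f$ is resonant. Taking the mean of~\eqref{Fiber} gives
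\[
\frac{d\fm_t}{dt}=-\cI\,\fm_t-\E_\nu[(I_k+\ii B_k)\tilde g_t].
\]
By Lem.~\ref{Expand}, $\|I_k+\ii B_k\|_3\le C|k|$. Hence~\eqref{Basic} and Cauchy--Schwarz give
\[
|\fm_t-e^{-t\cI}\fm_0|\le C|k|\int_0^tds\,e^{-(t-s)\cI}\big(\cS_k(g_s)^{1/2}+\cI^{1/2}\big)\le\frac{C|k|}{\cI^{1/2}}\le\frac C{\sqrt{\log(1/|k|)}}.
\]
This proves~\eqref{Mean} again.

It remains to control $\tilde g_t$ at the given time. Fix $0<h<\tau$. By~\eqref{Integrated}, some $s\in[t-h/\fe,t]$ has $\cD(g_s)\le C_T\fe/h$, so that $\|\tilde g_s\|_2\to0$. Then
\[
\|\tilde g_t\|_2^2\le\|g_s\|_2^2-|\fm_t|^2=|\fm_s|^2-|\fm_t|^2+o(1)\le2h+o(1).
\]
Let $h\downarrow0$.

\prt{Part (2):} Combine Part (3) of Lem.~\ref{Lower} for $R=\infty$ with $\|I_k\|_3\le C\cI$ and~\eqref{Basic}:
\[
\cI\|g_t\|_2^2\le\cS_k(g_t)+C\cI\big(\cS_k(g_t)+\cI\big)^{1/2}\le2\cS_k(g_t)+C\cI^{3/2}.
\]
Insert this in~\eqref{Energy} and integrate.

\prt{Part (3):} By~\eqref{Basic}, some $s\le t$ has $\cS_k(g_s)\le k^2/2\tau$, and then $\|\tilde g_s\|_2\to0$. Part (3) of Lem.~\ref{Lower} and Part (3) of Lem.~\ref{Expand} give, for large $R$,
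\[
|\fm_s|^2\le\frac{k^2}{2\tau\cI^R(k)}+C_R\Big(1+\frac{k^2}{\cI^R(k)}\Big)\|\tilde g_s\|_1 .
\]
Let $k\to0$ and then $R\to\infty$. This shows that $\fm_s\to0$, and hence $\|g_t\|_2\le\|g_s\|_2\to0$.
\end{proof}

\section{Proofs of the main results}\label{SecProof}

\begin{proof}[Proof of Thm.~\ref{General}]
The evolution contracts trace distances, and the limits in Parts (1)--(3) do not depend on $\rho$. By convexity and density, it suffices in those parts to treat $\rho=|\psi\rangle\langle\psi|$, with $\psi$ continuous and compactly supported in momentum space. The initial fibers
\[
g_0^k(p)=\psi(p-k/2)\,\overline{\psi(p+k/2)}\,/\,\nu(p)
\]
are then uniformly bounded and vanish for $|k|$ larger than some $k_0$. Also $\E_\nu g_0^k\to1$ as $k\to0$. Up to a fixed factor, the $g_t^k$ are fiber solutions.

\prt{Parts (1) and (2):} Put $\varsigma=Dt$ or $\varsigma=D_*t\log t$, respectively. The substitution $k=\xi/\sqrt\varsigma$ bounds the Hilbert--Schmidt norm by
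\begin{equation}\label{HS}
\varsigma^{3/2}\|\rho_t-G_\varsigma\|_{\rm HS}^2\le\nu(0)\int d\xi\,\big\|g_t^{\xi/\sqrt\varsigma}-e^{-\xi^2/2}\big\|_2^2 .
\end{equation}
In both cases $t\,\fe(\xi/\sqrt\varsigma)\to\xi^2/2$. By Prop.~\ref{Small}, the integrand tends to zero for each $\xi\ne0$.

In the regular case, Prop.~\ref{Decay} supplies an integrable majorant. In the resonant case, split the integral at $|k|=t^{-9/20}$. For larger $|k|$, Prop.~\ref{Decay} makes the contribution of $g_t^k$ smaller than any power of $t^{-1}$. For smaller $|k|$, Part (2) of Prop.~\ref{Small} gives $\|g_t^k\|_2^2\le Ce^{-c\xi^2}+C\cI(k)^{1/2}$. The first term is an integrable majorant, and the second contributes at most
\[
C\varsigma^{3/2}\int_{|k|\le t^{-9/20}}dk\,\cI(k)^{1/2}\le Ct^{-3/10}(\log t)^2 .
\]
Thus \eqref{HS} tends to zero in both cases.

By Mehler's formula, the eigenvalues of $G_\varsigma$ are $(1-b)^3b^{n_1+n_2+n_3}$, $n_i\ge0$, where
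\[
b=\frac{2\sqrt{\varsigma M/\beta}-1}{2\sqrt{\varsigma M/\beta}+1}.
\]
Given $\delta>0$, there is therefore a projection $\Pi$ of rank at most $C_\delta\varsigma^{3/2}$ with $\Tr[\Pi^\perp G_\varsigma]\le\delta$. Let $Z=\rho_t-G_\varsigma$. Then $\|\Pi Z\|_{\mathbf 1}\le(\operatorname{rank}\Pi)^{1/2}\|Z\|_{\rm HS}\to0$. Since $\Tr Z=0$, it follows that $\Tr[\Pi^\perp\rho_t]\le\delta+o(1)$. Writing $Z=\Pi Z+\Pi^\perp Z\Pi+\Pi^\perp Z\Pi^\perp$ and using the positivity of both states gives
\[
\|Z\|_{\mathbf 1}\le2\|\Pi Z\|_{\mathbf 1}+\Tr[\Pi^\perp\rho_t]+\Tr[\Pi^\perp G_\varsigma]\le2\delta+o(1).
\]

\prt{Part (3):} Bound the indicator of the ball of radius $R$ by a multiple of $e^{-x^2/2}$. Uniformly in the center of the ball, the probability in question is then at most
\[
C_R\int d\xi\,e^{-\xi^2/2}\,\big|\E_\nu g_t^{\xi/\sqrt t}\big| .
\]
This tends to zero by Part (3) of Prop.~\ref{Small} and dominated convergence.

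\prt{Part (4):} By linearity and polarization, it suffices to estimate $\Tr[(e\cdot X)^2\rho_t]$ for a pure state $\psi$ for which the right side of~\eqref{Moments} is finite. In the momentum representation $e\cdot X=\ii\partial_e$, and this operator commutes with $e^{\ii Q\cdot X}$. By~\eqref{Dyson},
\[
\Tr[(e\cdot X)^2\rho_t]=\sum_n\int d\omega\int dp\,|\partial_e(K_\omega\psi)|^2 .
\]
For a.e.\ $\omega$, every factor of $K_\omega\psi$ lies in $H^1_{\rm loc}$. The product is thus locally absolutely continuous on a.e.\ line parallel to $e$, the product rule applies, and the derivative vanishes a.e.\ on the zero set. Since $|K_\omega\psi|^2$ is the density of the jump process with initial density $|\psi|^2$, the last display equals $\E|x_t|^2$ for the complex random variable
\[
x_t=x_0+\sum_{t_j\le t}\frac{\ii\,\partial_eL_{q_j,v_j}}{L_{q_j,v_j}}(p_{t_j-})+\int_0^tds\,\big(\partial_eH-\tfrac\ii2\partial_e\cE\big)(p_s),\qquad x_0=\frac{\ii\,\partial_e\psi}{\psi}(p_0).
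\]
Note that $\E|x_0|^2=\|e\cdot X\psi\|^2$.

With $\mathsf A$ as in~\eqref{Adot}, the jumps of $x_t$ are $\zeta=\ii\,e\cdot\mathsf A/F$. Their compensator has density
\[
\ii\int d\lambda_p\,\bar F\,e\cdot\mathsf A=\tfrac\ii2\partial_e\cE+\fv_e-\partial_eH .
\]
Hence $x_t=x_0+\mathcal M_t[\zeta]+\int_0^t\fv_e(p_s)\,ds$, where $\mathcal M_t[\,\cdot\,]$ denotes the compensated sum over jumps.

Because $f$ is tempered, $\int d\lambda_p|\mathsf A|^2$ and $\fv$ are polynomially bounded by~\eqref{Weight}. By Prop.~\ref{Ergodic}, $\chi=\int_0^\infty T_t\fv_e\,dt$ is polynomially bounded, has mean zero, and solves $-\mathcal G\chi=\fv_e$. Dynkin's formula gives
\begin{equation}\label{Martingale}
x_t=x_0+\chi(p_0)-\chi(p_t)+\mathcal N_t,\qquad \mathcal N_t=\mathcal M_t[\zeta+\Delta\chi].
\end{equation}
Below, $O(1)$ means bounded by the right side of~\eqref{Moments} for a sufficiently large $n$. Proposition~\ref{Ergodic} bounds the required moments of $p_t$ uniformly in $t$. In particular, the martingales used here are square integrable, and $\E|x_0+\chi(p_0)-\chi(p_t)|^2=O(1)$.

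Let $\Gamma(p)=\int d\lambda_p|F|^2|\zeta+\Delta\chi|^2$. By Prop.~\ref{Ergodic},
\[
\E|\mathcal N_t|^2=\int_0^tds\,\E\,\Gamma(p_s)=t\,\E_\nu\Gamma+O(1).
\]
The function $|F|^2\re\zeta=\frac{m_*}M\im(\bar F\,e\cdot\nabla_wF)$ is even under reversal, while $\Delta\chi$ is odd. The mixed term in $\E_\nu\Gamma$ therefore vanishes, and
\[
\E_\nu\Gamma=D_{\rm jps}+2\cD(\chi)=D_{\rm jps}+2\E_\nu[\fv_e\chi]=D .
\]

The martingale $\mathcal N_t$ is orthogonal to functions of $p_0$, so the only remaining term in $\E|x_t|^2$ is its correlation with $\chi(p_t)$. The martingale $s\mapsto T_{t-s}\chi(p_s)$ ends at $\chi(p_t)$ and has jumps $\Delta T_{t-s}\chi$. Hence
\[
\big|\E[\mathcal N_t\chi(p_t)]\big|\le\int_0^tds\,\E\Big[\Gamma(p_s)^{1/2}\Big(\int d\lambda_{p_s}|F|^2|\Delta T_{t-s}\chi|^2\Big)^{1/2}\Big].
\]
By Prop.~\ref{Ergodic} and $\br{p+q}\le C(\br p+|z|)$, the integrand is at most $C(1+t-s)^{-2}\E\br{p_s}^N$. The integral is therefore $O(1)$, and \eqref{Martingale} gives $\E|x_t|^2=Dt+O(1)$.
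\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main}]
By Lem.~\ref{Scat}, $f$ satisfies \eqref{A1} and \eqref{A2}. It is resonant if the interaction has a zero-energy resonance, and otherwise it is tempered and hence regular. Theorem~\ref{General} thus gives everything except the value $n=3$.

Suppose that $a>0$ and that there is no resonance. Then $\gamma=0$, so Prop.~\ref{Ergodic} holds with $d=0$. Lemma~\ref{Scat} and~\eqref{Classical} show that $\cE$, $\nabla H$, $\int d\lambda_p|\mathsf A|^2$ and $\fv$ are all $O(\br p)$. It follows that $|T_t\chi|\le C(1+t)^{-2}\br p$, and therefore
\[
\Gamma\le C\br p^3,\qquad \int d\lambda_p|F|^2|\Delta T_t\chi|^2\le C(1+t)^{-4}\br p^3,\qquad \E\br{p_t}^3\le C\,\E\br{p_0}^3 .
\]
Every error term in the proof of Part (4) of Thm.~\ref{General} is then bounded with $n=3$.
\end{proof}

\end{document}
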